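\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\O}{\Omega}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\p}{\partial}
\newcommand{\Hb}{\widetilde H^2_\beta}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I_h}
\newcommand{\So}{\mathring S_h}
\newcommand{\en}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\title{Sharp Error Estimates for Penalty-Free Nonconforming\\ Immersed Finite Element Methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The accuracy of the rotated-$Q_1$ immersed finite element (IFE) Galerkin method of Lin, Sheen and Zhang is determined. Up to $O(h)$, its energy error is equivalent to an explicit weighted norm of the tangential derivative of the solution on the interface. If the coefficient jumps across a strictly convex or analytic interface, there are exactly two cases. Piecewise smooth solutions that are constant on the interface have energy and $L^2$ errors $O(h)$ and $O(h^2)$, with no logarithmic factor. All other solutions have errors asymptotic to positive multiples of $h^{1/2}$ and $h$, and the leading terms are identified. No choice of local shape functions avoids this loss as long as the elements are joined by edge means. A correction that couples neighboring interface elements does avoid it: with the same unknowns and the plain Galerkin form, the errors are $O(h)$ and $O(h^2)$ for every piecewise $H^2$ solution.
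\end{abstract}

\section{Introduction}
Let $\O\subset\mathbb R^2$ be a rectangle, and let a simple closed $C^2$ curve $\G\subset\O$ divide it into an inner part $\O^-$ and an outer part $\O^+$. We study the problem
\begin{equation}\label{pde}
\cL u:=-\nabla\cdot(\beta\nabla u)=f\ \text{ in }\O^-\cup\O^+,\qquad u=g\ \text{ on }\p\O,
\end{equation}
where $\beta$ equals a positive constant $\beta^\pm$ in $\O^\pm$, subject to the jump conditions
\begin{equation}\label{jump}
[u]_\G=0,\qquad[\beta\,\p_nu]_\G=0 .
\end{equation}
We write $[\beta]=\beta^+-\beta^-$, and $\p_\tau u$ for the derivative of $u$ along $\G$.

Immersed finite element (IFE) methods solve this problem on a mesh that ignores $\G$, by building \eqref{jump} into the shape functions of the cut elements \cite{LLW}. These functions jump across the cut edges. The usual remedy is to add consistency and penalty terms on those edges \cite{LLZ}. Nonconforming elements with edge means as degrees of freedom seemed to make such terms unnecessary \cite{KWC,Zhang}. For the IFE version of the rotated-$Q_1$ element \cite{RT}, Lin, Sheen and Zhang \cite{LSZ} stated that the plain Galerkin method has errors $O(h|\log h|^{1/2})$ in the energy norm and $O(h^2|\log h|)$ in $L^2$.

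Ji, Wang, Chen and Li \cite{JWCL} later discovered that these rates cannot be expected in general, and theirs is the work closest to ours. They traced the difficulty to the tangential part of the flux. They proved an upper bound for the energy error that is $O(h)$ if $[\beta]\p_\tau u=0$ and $O(h^{1/2})$ otherwise, and gave an example whose computed orders are $1/2$ and $1$. They then restored the optimal orders by adding edge terms to the bilinear form. To our knowledge, neither a lower bound nor a sharp $L^2$ estimate has been proved for the method of \cite{LSZ}. It has also remained unclear whether the loss is due to the shape functions, to the degrees of freedom, or to the absence of edge terms.

In this article we answer these questions on square meshes. Let $u_h$ be the solution of \cite{LSZ}, $\en\cdot$ the broken energy norm, and $\varphi$ the angle between the tangent of $\G$ and the $x_1$-axis. Sobolev norms are taken piecewise.
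\begin{enumerate}
\item Up to $O(h)$, the energy error is equivalent to an explicit quantity $\eta_h(u)$ (Theorem~\ref{th:energy}). In particular,
\[
c\,h^{1/2}\|[\beta]\sin4\varphi\,\p_\tau u\|_{0,\G}-Ch\|u\|_2\le\en{u-u_h}\le Ch^{1/2}\|[\beta]\sin2\varphi\,\p_\tau u\|_{0,\G}+Ch\|u\|_2 .
\]
\item For $2\le q\le\infty$ we have $\|u-u_h\|_0\le Ch^{1/2}\eta_h(u)+Ch^{2-1/q}\|u\|_{W^{2,q}}$, and neither power of $h$ can be improved (Theorems~\ref{th:L2} and \ref{th:sharp}). The case $q=\infty$ proves the second order seen in the experiments of \cite{LSZ}, without a logarithm.
\item If the slope of $\G$ is irrational almost everywhere, then $h^{-1}\en{u-u_h}^2$ converges, and $(u_h-u)/h$ converges in $L^2$. Both limits are expressed through one function of the tangent direction (Theorem~\ref{th:limit}).
\item No other choice of local spaces on the cut elements gives an order above $1/2$, if the elements are joined by edge means (Theorem~\ref{th:barrier}).
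\item A correction of the basis that couples neighboring cut elements gives the errors $O(h)$ and $O(h^2)$ for all piecewise $H^2$ solutions, with the unknowns and the bilinear form of \cite{LSZ} (Theorem~\ref{th:repair}). This is the conclusion sought in \cite{LSZ}, with the logarithms removed.
\end{enumerate}

Section~2 describes the IFE space, and Section~3 its approximation properties. Section~4 contains the two-sided estimates, Section~5 the leading error term, and Section~6 the results on modified spaces. Examples and conclusions are in Sections~7 and~8.

\section{The Nonconforming IFE Space}
\subsection{Notation and Preliminaries}
We denote by $\|\cdot\|_{m,G}$ the $H^m$ norm computed separately on $G\cap\O^\pm$, and omit $G$ when $G=\O$. The norm $\|\cdot\|_{W^{2,q}}$ is also piecewise, and gradients of discrete functions are taken elementwise. The mean of $v$ over $G$ is $\av vG$. Let $\Hb$ be the space of piecewise $H^2$ functions that satisfy \eqref{jump}. Each $u\in\Hb$ is regarded as the solution of \eqref{pde} with its own data. For every right-hand side in $L^2(\O)$, the solution $\psi\in H^1_0(\O)$ lies in $\Hb$, and
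\begin{equation}\label{reg}
\|\psi\|_2\le C\|\cL\psi\|_0 ;
\end{equation}
see \cite{CGH} and \cite[Theorem 2.1]{JWCL}. Every $C^2$ function on $\G$ is the trace of some $\psi\in\Hb\cap H_0^1(\O)$: extend it to both sides with zero normal derivative \cite[Theorem 1.5.1.2]{Gr} and cut off.

The mesh consists of squares of side $h$, with vertices in $h\mathbb Z^2$. An element or edge whose interior meets $\G$ is an \emph{interface} element or edge. We assume the configuration for which the element is constructed in \cite{LSZ}:
\begin{description}
\item[(H)] $\G$ contains no mesh vertex, and it meets the boundary of each interface element in exactly two points, which lie on different edges.
\end{description}
Throughout, $h$ is sufficiently small, and limits are taken along meshes satisfying (H). Unless stated otherwise, $c$ and $C$ are positive constants depending only on $\O$, $\G$ and $\beta^\pm$.

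Let $\rho$ be the signed distance to $\G$, positive in $\O^+$. In a fixed neighborhood of $\G$ it is $C^2$; there we put $n=\nabla\rho$ and let $\tau$ be $n$ rotated by $\pi/2$. Following $\G$ in the direction $\tau$, number the $O(h^{-1})$ interface elements cyclically as $T_i$, and let $\Sigma$ be their union. The arc $\G_i=\G\cap T_i$ runs from $X_{i-1}$ to $X_i$. The point $X_i$ lies on the edge $\g_i$ shared by $T_i$ and $T_{i+1}$. Let $\nu_i$ be the unit normal of $\g_i$ pointing into $T_{i+1}$, and $\g_i^\pm=\g_i\cap\O^\pm$. Put
\[
L_i=|X_i-X_{i-1}|,\qquad\tau_i=(\tau_{i,1},\tau_{i,2})=(X_i-X_{i-1})/L_i .
\]
Let $\rho_i$ be the signed distance to the line $X_{i-1}X_i$, oriented like $\rho$, and $n_i=\nabla\rho_i$. Then $L_i\le|\G_i|\le2L_i$, and
\begin{equation}\label{geo}
|\tau-\tau_i|+|n-n_i|\le Ch,\qquad|\rho-\rho_i|\le Ch^2\qquad\text{on }T_{i-1}\cup T_i\cup T_{i+1}.
\end{equation}

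We use freely the inequality $\|v-\av vT\|_{0,\g}\le Ch^{1/2}\|\nabla v\|_{0,T}$ for $v\in H^1(T)$, where $\g$ is an edge of $T$ or the arc $\G\cap T$. Integrating the trace inequalities on the level curves of $\rho$ gives, for piecewise $H^1$ functions $w$,
\begin{equation}\label{strip}
\|w\|_{0,\Sigma}^2\le Ch\|w\|_0\|w\|_1,\qquad\|w\|_{L^4(\Sigma)}^4\le Ch\|w\|_1^4 .
\end{equation}

As in \cite{JWCL}, we split the gradient of $u\in\Hb$ near $\G$:
\[
\nabla u=t\,\tau+r\,n/\beta,\qquad t=\tau\cdot\nabla u,\quad r=\beta\,n\cdot\nabla u .
\]
By \eqref{jump}, both $t$ and $r$ are $H^1$ across $\G$, and $\|t\|_{1,T_i}+\|r\|_{1,T_i}\le C\|u\|_{2,T_i}$. Let $t_i=t_i(u)$ and $r_i$ be their means over $T_i$. Then $h(|t_i|+|r_i|)\le C\|\nabla u\|_{0,T_i}$, and \eqref{geo} gives
\begin{equation}\label{ti}
\begin{aligned}
\|t-t_i\|_{0,\G_i}+\|t\tau-t_i\tau_i\|_{0,\p T_i}&\le Ch^{1/2}\|u\|_{2,T_i},\\
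|t_{i+1}-t_i|+|t_{i+1}\tau_{i+1}-t_i\tau_i|&\le C\|u\|_{2,T_i\cup T_{i+1}} .
\end{aligned}
\end{equation}

\subsection{The IFE Functions}
Let $\Pi=\operatorname{span}\{1,x_1,x_2,x_1^2-x_2^2\}$, and put $S_h(T)=\Pi$ on non-interface elements. With $O_i$ the midpoint of $X_{i-1}X_i$ and $\lambda=\beta^-/\beta^+-1$, put
\[
S_h(T_i)=\big\{p+\lambda\,\big(n_i\cdot\nabla p(O_i)\big)\max(\rho_i,0):\ p\in\Pi\big\}.
\]
This is the local space of \cite{LSZ}: the two pieces agree on the chord, share their quadratic part, and have the same mean flux through the chord. The space $S_h$ consists of the functions that lie in $S_h(T)$ on each element and have single-valued means on the edges. The subspace $\So$ is defined by zero means on the boundary edges.

After scaling and a symmetry of the square, $T_i=[0,1]^2$ and the chord has the endpoints
\[
(d,0),\ (0,e)\quad\text{(Type I)},\qquad\text{or}\qquad(0,d),\ (1,e)\quad\text{(Type II)},
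\]
with $0<d,e<1$. For Type II we write $m=(d+e)/2$ and $k=|e-d|$.

\subsection{Basic Properties}
The next lemma is known \cite{GLZ,LSZ}. We include a proof by the rank-one reduction of \cite{GLZ}.

\begin{lemma}[Unisolvence and boundedness]\label{lem:uni}
A function $v\in S_h(T)$ is uniquely determined by its four edge means, depends continuously on the cut points, and satisfies
$\|v\|_{L^\infty(T)}+h\|\nabla v\|_{L^\infty(T)}\le C\max_{\g\subset\p T}|\av v\g|$.
\end{lemma}
\begin{proof}
Only $T=T_i$ needs proof. Let $\pi\in\Pi$ have the prescribed means, let $w\in\Pi$ have the means of $\max(\rho_i,0)$, and put $\vartheta=n_i\cdot\nabla w(O_i)$. We must solve $p+\lambda(n_i\cdot\nabla p(O_i))w=\pi$. This reduces to $(1+\lambda\vartheta)\,n_i\cdot\nabla p(O_i)=n_i\cdot\nabla\pi(O_i)$. Since $\lambda>-1$, it suffices to show $0\le\vartheta\le1$. Exchanging the sides replaces $\vartheta$ by $1-\vartheta$, so we may suppose $\rho_i>0$ at the origin. For Types I and II one then finds, respectively,
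\[
\vartheta=\frac{de}2+\frac{3de(d-e)^2}{4(d^2+e^2)},\qquad
\vartheta=m+\frac{3\,(d(1-d)+e(1-e))}{2(1+k^2)}\Big(\frac12-m\Big).
\]
The first number lies in $[0,7/8]$, and the second lies between $m$ and $1/2$.
\end{proof}

The error will be governed by the weights
\begin{equation}\label{omega}
\omega_i=|\tau_{i,1}\tau_{i,2}|\,\theta_i,\qquad\theta_i=2-h^{-1}|X_i-X_{i-1}|_{\ell^1}.
\end{equation}
Thus $\theta_i=2-d-e$ for Type I and $\theta_i=1-k$ for Type II. Let $a\ge b$ be the moduli of the components of $\tau_i$. Since $L_ia\le h$, we have $2\ge\theta_i\ge1-b/a\ge(a^2-b^2)/\sqrt2$. Hence
\begin{equation}\label{sin}
\tfrac16|\sin4\varphi|-Ch\le\omega_i\le|\sin2\varphi|+Ch\qquad\text{on }\G_{i-1}\cup\G_i\cup\G_{i+1}.
\end{equation}
Call the index $i$ \emph{oblique} if $|\tau_{i,1}\tau_{i,2}|\ge C_0h$. Here $C_0$ is fixed so large that, for oblique $i$, neither component of $\tau$ vanishes within distance $12h$ of $T_i$.

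\begin{lemma}[Oblique elements]\label{lem:geo}
Let $i$ be oblique.
\begin{enumerate}
\item[(a)] The neighbors of $T_i$ across its two non-interface edges are non-interface elements.
\item[(b)] There is $j\in\{i-1,i,i+1\}$ with $L_j\ge h/4$ and $L_i\omega_i\le Ch\omega_j+Ch^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Suppose that $\G$ meets the interior of a neighbor $T'$. A short arc of $\G$ joins an interior point of $T_i$ to one of $T'$. Both coordinates are monotone on it, so it stays in the rectangle $T_i\cup T'$ and crosses the common edge.

(b) If $L_i\ge h/4$, take $j=i$. Otherwise $T_i$ is of Type I, and we may assume $e\le d<1/4$. Let $T_j$ be the neighbor across the edge containing $(d,0)$. By monotonicity, $\G_j$ ends on the right or bottom edge of $T_j$. Therefore $L_j\ge3h/4$ and $\theta_j\ge d\ge L_i/(\sqrt2h)$. It follows that $L_i\omega_i\le2\sqrt2\,h\theta_j(|\tau_{j,1}\tau_{j,2}|+Ch)$.
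\end{proof}

\section{Interpolation and Approximation}
For $w\in H^1(\O)$, let $\cI w\in S_h$ have the same edge means as $w$. Applying Lemma~\ref{lem:uni} after subtracting a constant, we get
\begin{equation}\label{stab}
h\|\nabla\cI w\|_{L^\infty(T)}\le C\|\nabla w\|_{0,T},\qquad h\|\nabla v\|_{L^\infty(T)}\le C\|\nabla v\|_{0,T}\quad(v\in S_h(T)).
\end{equation}
The global estimate below is known \cite{JWCL}. We also need the local ones.

\begin{theorem}\label{th:int}
For $u\in\Hb$,
\begin{gather}
\|u-\cI u\|_{L^\infty(T_i)}+h^{-1}\|\nabla(u-\cI u)\|_{L^1(T_i)}\le Ch\|u\|_{2,T_i},\label{intloc}\\
\en{u-\cI u}:=\|\beta^{1/2}\nabla(u-\cI u)\|_0\le Ch\|u\|_2 .\label{intglob}
\end{gather}
\end{theorem}
\begin{proof}
Let $\Theta(s)=s/\beta^\pm$ for $\pm s\ge0$, and put
\[
p^*=t_i\,\tau_i\cdot x+r_i\Theta(\rho),\qquad p=t_i\,\tau_i\cdot x+r_i\Theta(\rho_i)\in S_h(T_i).
\]
We have $\nabla(u-p^*)=(t-t_i)\tau+t_i(\tau-\tau_i)+(r-r_i)n/\beta$. The Sobolev--Poincar\'e inequality gives $\|\nabla(u-p^*)\|_{L^4(T_i)}\le Ch^{1/2}\|u\|_{2,T_i}$. By Morrey's inequality, the oscillation of $u-p^*$ on $T_i$ is at most $Ch\|u\|_{2,T_i}$.

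By \eqref{geo}, $|p-p^*|\le Ch^2|r_i|$. Moreover $|\nabla(p-p^*)|\le Ch|r_i|$, except on a set of area $O(h^3)$, where it is at most $C|r_i|$. So, for a suitable constant $c_i$, the function $w=u-p-c_i$ satisfies the bound \eqref{intloc} and
\[
\|\nabla w\|_{0,T_i}\le Ch\|u\|_{2,T_i}+Ch^{1/2}\|\nabla u\|_{0,T_i}.
\]
By Lemma~\ref{lem:uni}, the same bounds hold for $u-\cI u=w-\cI w$. Summation, \eqref{strip}, and the standard estimate on non-interface elements give \eqref{intglob}.
\end{proof}

\section{The IFE Galerkin Method and Two-Sided Error Estimates}
\subsection{The Method and Its Consistency Error}
Let $a_h(v,w)=\sum_T\int_T\beta\nabla v\cdot\nabla w$, so that $\en v^2=a_h(v,v)$. The method of \cite{LSZ} seeks $u_h\in S_h$, with the same means as $g$ on the boundary edges, such that
\begin{equation}\label{method}
a_h(u_h,v)=(f,v)\qquad\forall v\in\So .
\end{equation}
On an edge with normal $\nu$, let $[v]$ be the trace from the side that $\nu$ leaves minus the trace from the other side, with $v=0$ outside $\O$. Let $W_h$ be the space of elementwise $H^1$ functions with $\int_\g[v]=0$ on every edge. It contains $H^1_0(\O)$, $\So$ and $u-u_h$. For $v\in W_h$, the norm $\|[v]\|_{0,\g}$ is at most $Ch^{1/2}$ times the $L^2$ norm of $\nabla v$ on the adjacent elements. For $u\in\Hb$ and $v\in W_h$, put
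\[
R(u,v)=a_h(u,v)-(\cL u,v)=\sum_\g\int_\g\beta\nabla u\cdot\nu\,[v].
\]
Then $a_h(u-u_h,v)=R(u,v)$ for $v\in\So$.

For $w\in L^1(\g_i)$ let $m_i(w)=\int_{\g_i^+}(w-\av w{\g_i})$. Define
\begin{gather*}
\ell_i(v)=(\tau_i\cdot\nu_i)\,m_i(v|_{T_i})-(\tau_i\cdot\nu_{i-1})\,m_{i-1}(v|_{T_i}),\\
M'(u,v)=[\beta]\sum_it_i\,(\tau_i\cdot\nu_i)\int_{\g_i^+}[v],\qquad M(u,v)=[\beta]\sum_it_i\,\ell_i(v).
\end{gather*}
The $W^{1,1}$ trace inequality and \eqref{strip} give
\begin{equation}\label{Mcrude}
|\ell_i(v)|\le C\|\nabla v\|_{L^1(T_i)},\qquad|M(u,v)|\le C\|\nabla u\|_{0,\Sigma}\|\nabla v\|_{0,\Sigma}\le Ch^{1/2}\|u\|_2\en v .
\end{equation}
For an interior edge $\g$, let $T_\g$ be the element to its left or below it. For a boundary edge, let $T_\g$ be the adjacent element.

\begin{lemma}\label{lem:cons}
For $u\in\Hb$ and $v\in W_h$, both $|R(u,v)-M'(u,v)|$ and $|R(u,v)-M(u,v)|$ are at most
\begin{equation}\label{cons}
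Ch\|u\|_{2,\Sigma}\|\nabla v\|_{0,\Sigma}+Ch^{1/2}\sum_\g\|u\|_{2,T_\g}\|[v]\|_{0,\g}\ \le\ Ch\|u\|_2\en v .
\end{equation}
\end{lemma}
\begin{proof}
On a non-interface edge $\g\subset\overline{\O^\pm}$, the flux $\beta\nabla u$ is the trace of a field whose $H^1(T_\g)$ norm is at most $C\|u\|_{2,T_\g}$. If $T_\g$ is an interface element, this field is $rn+\beta^\pm t\tau$. Since $\int_\g[v]=0$, we may subtract its mean, which gives the second term of \eqref{cons}.

On $\g_i$, write $\beta\nabla u=(rn+\beta^-t\tau)+[\beta]\,1_{\O^+}t\tau$. Subtract the mean from the first part, and replace $t\tau$ by $t_i\tau_i$ in the second, using \eqref{ti}. This proves the bound for $R-M'$. Finally, $\int_{\g_i^+}[v]=m_i(v|_{T_i})-m_i(v|_{T_{i+1}})$, so
\[
M(u,v)-M'(u,v)=[\beta]\sum_i(t_i\tau_i-t_{i+1}\tau_{i+1})\cdot\nu_i\;m_i(v|_{T_{i+1}}).
\]
Now use \eqref{ti} and $|m_i(v|_{T_{i+1}})|\le Ch\|\nabla v\|_{0,T_{i+1}}$.
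\end{proof}

The next lemma is the key to the lower bounds. The polynomial in part (b) has zero means on both interface edges, so it can be used on one interface element without disturbing the others.

\begin{lemma}\label{lem:ell}
(a) For $v\in S_h(T_i)$, $|\ell_i(v)|\le C\omega_iL_i\|\nabla v\|_{0,T_i}$.

(b) There is a polynomial $p_i\in S_h(T_i)$ with zero means on $\g_{i-1}$ and $\g_i$ such that $\|p_i\|_{L^\infty(T_i)}\le C$ and $\ell_i(p_i)\ge\omega_iL_i^2/(12h)$.
\end{lemma}
\begin{proof}
By scaling we take $h=1$, and we drop the index $i$. Let $w_B,w_L,w_R$ be the traces of $v$ on the bottom, left and right edges, each with its mean subtracted. For Types I and II, respectively,
\[
\pm L\,\ell(v)=e\int_0^dw_B-d\int_0^ew_L,\qquad\pm L\,\ell(v)=\int_0^ew_R-\int_0^dw_L .
\]
In the two cases, $\omega L^2$ equals $de(2-d-e)$ and $k(1-k)$.

(a) By \eqref{stab} we may normalize $\|\nabla v\|_{L^\infty}=1$. Each of the traces then satisfies $|w|\le1$ and $|\int_0^aw|\le a(1-a)$. For Type I this gives $L|\ell(v)|\le de(2-d-e)$, as required. For Type II it gives $L|\ell(v)|\le d(1-d)+e(1-e)\le1-k$. Also, the traces of a polynomial in $\Pi$ on opposite edges differ by a constant, and $|\rho_i(1,x_2)-\rho_i(0,x_2)|\le k$. Hence $|w_R-w_L|\le Ck$ and $L|\ell(v)|\le Ck$. It remains to note that $\min(k,1-k)\le2k(1-k)$.

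(b) A polynomial in $\Pi$ belongs to $S_h(T_i)$, whatever $\beta^\pm$ are, if its gradient at $O_i$ is parallel to the chord. For Type I take
\[
p=x_1^2-x_2^2+\frac{4(ex_2-dx_1)+d-e}{3(d+e)} .
\]
Its gradient at $(d/2,e/2)$ is a multiple of $(d,-e)$, and its means on the bottom and left edges vanish. Moreover,
\[
\int_0^dw_B=-\frac{d(1-d)}3\Big(1+d-\frac{2d}{d+e}\Big),\qquad\int_0^ew_L=\frac{e(1-e)}3\Big(1+e-\frac{2e}{d+e}\Big).
\]
Therefore
\[
|\ell(p)|=\frac{L\,de\,(2-d-e)}{3(d+e)}\ge\frac{\omega L^2}{3\sqrt2}.
\]
For Type II take $p=(x_1-\frac12)^2-(x_2-m)^2+(m-\frac12)^2-\frac16$. Its gradient at $(\frac12,m)$ and its means on the left and right edges vanish. Since $L\le1+k$,
\[
|\ell(p)|=\frac kL\Big(\frac{1-k^2}{12}+\big(m-\tfrac12\big)^2\Big)\ge\frac{k(1-k)}{12}.
\]
In both cases take $p_i=\pm p$.
\end{proof}

\subsection{The Error in the Energy Norm}
Define
\begin{equation}\label{eta}
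\eta_h(u)=|[\beta]|\Big(\sum_iL_i\,\omega_i^2\,\|\p_\tau u\|_{0,\G_i}^2\Big)^{1/2}.
\end{equation}
Let $z^u\in\So$ be the solution of $a_h(z^u,v)=M(u,v)$ for all $v\in\So$.

\begin{theorem}\label{th:energy}
For every $u\in\Hb$,
\begin{equation}\label{energy}
c\,\eta_h(u)-Ch\|u\|_2\le\en{u-u_h}\le C\eta_h(u)+Ch\|u\|_2 .
\end{equation}
Furthermore,
\begin{equation}\label{etasin}
\begin{aligned}
\eta_h(u)&\le Ch^{1/2}\|[\beta]\sin2\varphi\,\p_\tau u\|_{0,\G}+Ch^{3/2}\|u\|_2,\\
\eta_h(u)&\ge c\,h^{1/2}\|[\beta]\sin4\varphi\,\p_\tau u\|_{0,\G}-Ch\|u\|_2 .
\end{aligned}
\end{equation}
\end{theorem}
\begin{proof}
The function $v=\cI u-u_h-z^u\in\So$ satisfies $\en v^2=a_h(\cI u-u,v)+R(u,v)-M(u,v)$. By \eqref{intglob} and Lemma~\ref{lem:cons},
\begin{equation}\label{close}
\en{u-u_h-z^u}\le Ch\|u\|_2 .
\end{equation}
So \eqref{energy} will follow from
\begin{equation}\label{zu}
c\,\eta_h(u)-Ch\|u\|_2\le\en{z^u}\le C\eta_h(u)+Ch\|u\|_{2,\Sigma}.
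\end{equation}
Put $b_i=[\beta]L_i\omega_it_i$. By \eqref{ti}, each of $\eta_h(u)$ and $(\sum b_i^2)^{1/2}$ is at most a constant times the other, plus $Ch\|u\|_{2,\Sigma}$. Lemma~\ref{lem:ell}(a) therefore gives
\begin{equation}\label{Mfine}
|M(u,v)|\le C\big(\eta_h(u)+h\|u\|_{2,\Sigma}\big)\|\nabla v\|_{0,\Sigma}\qquad\forall v\in\So,
\end{equation}
and with it the upper bound in \eqref{zu}.

For the lower bound, let $\mathcal J$ be the set of oblique $i$ with $L_i\ge h/4$. For $i\in\mathcal J$, let $\tilde p_i\in\So$ have the means of $p_i$ on the edges of $T_i$, and zero means on all other edges. By Lemma~\ref{lem:geo}(a), it vanishes on every other interface element. Also $\en{\tilde p_i}\le C$, and the supports have bounded overlap. Hence $v=\sum_{\mathcal J}b_i\tilde p_i$ satisfies
\[
M(u,v)\ge\frac1{48}\sum_{\mathcal J}b_i^2,\qquad\en v^2\le C\sum_{\mathcal J}b_i^2 .
\]
Thus $\sum_{\mathcal J}b_i^2\le C\en{z^u}^2$. If $i$ is not oblique, then $\omega_i\le Ch$ and $|b_i|\le Ch\|u\|_{2,T_i}$. If $i$ is oblique, take $j$ from Lemma~\ref{lem:geo}(b). Then \eqref{ti} gives $|b_i|\le C|b_j|+Ch\|u\|_{2,T_i\cup T_j}$, and $j$ is either in $\mathcal J$ or not oblique. Consequently $\sum_ib_i^2\le C\sum_{\mathcal J}b_i^2+Ch^2\|u\|_2^2$, which proves \eqref{zu}.

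The first line of \eqref{etasin} follows from \eqref{sin}. For the second, let $s_i=\max_{\G_i}|\sin4\varphi|$. By \eqref{ti},
\[
h\|[\beta]\sin4\varphi\,\p_\tau u\|_{0,\G}^2\le C\sum_i\big(h[\beta]s_it_i\big)^2+Ch^2\|u\|_2^2 .
\]
If $i$ is not oblique, then $s_i\le Ch$. If it is, then $s_i\le6\omega_j+Ch$ with $j$ as above, so that $|h[\beta]s_it_i|\le C|b_j|+Ch\|u\|_{2,T_i\cup T_j}$. Summation completes the proof.
\end{proof}

\subsection{Duality and the Error in the $L^2$ Norm}
Even if $\p_\tau u=0$, the dual solution has in general a nonzero tangential derivative. The usual duality argument then yields only $O(h^{3/2})$. To go further, we show that the jumps of $z^\psi$ decay away from $\G\cup\p\O$. The proof uses difference quotients, as in the interior estimates of \cite{NS}.

Let $\chi=\max(\operatorname{dist}(\cdot,\G\cup\p\O)-6h,0)$, and let $\chi_T$ be its value at the center of $T$. Put
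\[
\sigma_T=\frac h{h+\chi_T},\qquad\|u\|_{2,\sigma}^2=\sum_T\sigma_T^2\|u\|_{2,T}^2 .
\]
We have $\sigma_T\le1$, with equality on interface elements, and $\sum_Th^2\sigma_T^2\le Ch$. H\"older's inequality gives
\begin{equation}\label{sigma}
\|u\|_{2,\Sigma}\le\|u\|_{2,\sigma}\le Ch^{1/2-1/q}\|u\|_{W^{2,q}},\qquad2\le q\le\infty .
\end{equation}

\begin{lemma}\label{lem:decay}
Let $z\in\So$ satisfy $a_h(z,v)=0$ for all $v\in\So$ that vanish on $\Sigma$. Then
$\sum_\g\sigma_{T_\g}^{-2}\|[z]\|_{0,\g}^2\le Ch\en z^2$.
\end{lemma}
\begin{proof}
Let $\mathcal F$ be the set of elements on which $\chi\not\equiv0$. If $T_\g\notin\mathcal F$, then $\sigma_{T_\g}=1$, so these edges contribute at most $Ch\en z^2$.

Fix $a=(h,0)$ or $a=(0,h)$. For $T\in\mathcal F$, the elements $T$ and $T+a$ lie in the same subdomain, at distance more than $3h$ from $\G\cup\p\O$. On these $T$ put $y=z(\cdot+a)-z$ and $\xi_T=\|\nabla z\|_{0,T\cup(T+a)}$. The edge means of $y$ are single-valued, and $|\av y\g|+\|\nabla y\|_{0,T}\le C\xi_T$ for $\g\subset\p T$.

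Let $v\in\So$ have the mean $\chi(x_\g)^2\av y\g$ on each edge whose midpoint $x_\g$ satisfies $\chi(x_\g)>0$, and zero mean on the others. It is supported in $\bigcup\mathcal F$. Both $v$ and $v(\cdot-a)$ are admissible test functions, so $\sum_{\mathcal F}\int_T\beta\nabla y\cdot\nabla v=0$. Comparing edge means gives $\|\nabla(v-\chi_T^2y)\|_{0,T}\le Ch(\chi_T+h)\xi_T$. Therefore
\[
\sum_{\mathcal F}(\chi_T+h)^2\|\nabla y\|_{0,T}^2\le Ch\sum_{\mathcal F}(\chi_T+h)\,\xi_T\|\nabla y\|_{0,T},
\]
and so $\sum_{\mathcal F}\sigma_T^{-2}\|\nabla y\|_{0,T}^2\le C\en z^2$.

Let $\g$ be the edge between $T$ and $T+a$. The traces of $z|_{T+a}$ on opposite edges differ by a constant. Hence $[z]=\pm(y|_T-\av y\g)$ on $\g$, and $\|[z]\|_{0,\g}^2\le Ch\|\nabla y\|_{0,T}^2$.
\end{proof}

\begin{theorem}\label{th:L2}
Let $u\in\Hb$ and $2\le q\le\infty$. Then
\begin{gather}
\|u-u_h\|_0\le Ch^{1/2}\eta_h(u)+Ch^{2-1/q}\|u\|_{W^{2,q}},\label{L2up}\\
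\|u\|_2\,\|u-u_h\|_0\ge c\,\eta_h(u)^2-Ch^{3/2}\|u\|_2^2 .\label{L2low}
\end{gather}
Moreover, for all $\psi\in\Hb\cap H_0^1(\O)$,
\begin{equation}\label{dual}
\big|(u_h-u,\cL\psi)-a_h(z^u,z^\psi)\big|\le Ch^{3/2}\|u\|_2\|\psi\|_2 .
\end{equation}
\end{theorem}
\begin{proof}
Put $E=u-u_h$ and normalize $\|\psi\|_2=1$. By \eqref{strip} and \eqref{Mcrude}, $\|\nabla\psi\|_{0,\Sigma}+\en{z^\psi}\le Ch^{1/2}$. Since $R(u,\psi)=0$,
\begin{equation}\label{AN}
(E,\cL\psi)=a_h(E,\psi-\cI\psi)+R(u,\cI\psi-\psi)-R(\psi,E).
\end{equation}
By \eqref{intglob}, Lemma~\ref{lem:cons} and \eqref{energy}, this gives
\begin{equation}\label{d1}
(E,\cL\psi)=M(u,\cI\psi-\psi)-M(\psi,E)+O\big(h\eta_h(u)+h^2\|u\|_2\big).
\end{equation}

Because $\cI u-u_h\in\So$,
\[
M(\psi,E)=M(\psi,u-\cI u)+a_h(z^\psi,\cI u-u)+R(u,z^\psi).
\]
The first term is $O(h^{3/2}\|u\|_{2,\Sigma})$, by the bound for $\ell_i$ in \eqref{Mcrude} and by \eqref{intloc}. On a non-interface square, $z^\psi$ is harmonic and has a constant normal derivative on each edge. Such squares therefore contribute nothing to the second term, which is then $O(h^{3/2}\|u\|_{2,\Sigma})$ by \eqref{stab} and \eqref{intloc}. By Lemmas~\ref{lem:cons} and \ref{lem:decay}, the third term differs from $M(u,z^\psi)=a_h(z^u,z^\psi)$ by at most $Ch\|u\|_{2,\sigma}\en{z^\psi}$. Thus
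\begin{equation}\label{d2}
M(\psi,E)=a_h(z^u,z^\psi)+O\big(h^{3/2}\|u\|_{2,\sigma}\big).
\end{equation}
By \eqref{Mcrude} and \eqref{intglob}, $|M(u,\cI\psi-\psi)|\le Ch^{3/2}\|u\|_2$. Also $\eta_h(u)\le Ch^{1/2}\|u\|_2$. This proves \eqref{dual}.

For \eqref{L2up} we bound $M(u,\cI\psi-\psi)$ differently. Since $\psi$ has no jumps, Lemma~\ref{lem:cons} gives $|M(u,\psi)|\le Ch^{3/2}\|u\|_{2,\Sigma}$. By \eqref{Mfine} and \eqref{stab},
\[
|M(u,\cI\psi)|+|a_h(z^u,z^\psi)|\le Ch^{1/2}\big(\eta_h(u)+h\|u\|_{2,\Sigma}\big).
\]
Insert these bounds and \eqref{d2} in \eqref{d1}, and use \eqref{sigma} and \eqref{reg}.

For \eqref{L2low}, apply \eqref{dual} with $\psi=\chi_0u$, where $\chi_0\in C_c^\infty(\O)$ is fixed and equals $1$ near $\G$. Then $z^\psi=z^u$ and $\|\psi\|_2\le C\|u\|_2$, and \eqref{zu} gives the claim.
\end{proof}

Combining Theorems~\ref{th:energy} and \ref{th:L2} gives the rates.

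\begin{corollary}\label{cor}
Let $u\in\Hb$.
\begin{enumerate}
\item[(i)] If $[\beta]\sin2\varphi\,\p_\tau u=0$ on $\G$, then $\en{u-u_h}\le Ch\|u\|_2$ and $\|u-u_h\|_0\le Ch^{2-1/q}\|u\|_{W^{2,q}}$ for $2\le q\le\infty$.
\item[(ii)] If $[\beta]\sin4\varphi\,\p_\tau u\ne0$ in $L^2(\G)$, then $h^{-1/2}\en{u-u_h}$ and $h^{-1}\|u-u_h\|_0$ lie between two positive constants, depending on $u$, for all small $h$.
\end{enumerate}
The two cases are exhaustive unless the tangent of $\G$ is diagonal on a set of positive length.
\end{corollary}

The dependence on $q$ in case (i) is real.

\begin{theorem}\label{th:sharp}
Let $[\beta]\ne0$ and $2\le q\le\infty$. For every small $h$ there is a nonzero $u\in C_c^\infty(\O\setminus\G)$ with $\|u-u_h\|_0\ge c\,h^{2-1/q}\|u\|_{W^{2,q}}$.
\end{theorem}
\begin{proof}
The tangent of $\G$ takes all directions, so we can fix $\psi\in\Hb\cap H_0^1(\O)$ with $\sin4\varphi\,\p_\tau\psi\ne0$ in $L^2(\G)$. Let $\psi_h$ be its IFE solution. By Lemma~\ref{lem:cons}, \eqref{Mcrude} and \eqref{etasin}--\eqref{zu},
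\[
M'(\psi,\psi-\psi_h)=\en{z^\psi}^2+O(h^{3/2})\ge ch .
\]
Put $J_i=h^{-2}|\int_{\g_i^+}[\psi_h]|$ and $t_i=t_i(\psi)$. Using also $\en{\psi-\psi_h}^2\le Ch$ and \eqref{strip}, we have
\[
h\sum_i|t_i|\,|\tau_i\cdot\nu_i|\,J_i\ge c,\qquad h\sum_i(J_i^2+t_i^2+t_i^4)\le C .
\]
The indices with $|\tau_i\cdot\nu_i|<\epsilon$ or $|t_i|>1/\epsilon$ contribute at most $C\epsilon$ to the first sum. So, for a fixed small $\epsilon$, the set $\mathcal A=\{i:|\tau_i\cdot\nu_i|\ge\epsilon,\ J_i>0\}$ satisfies $h\sum_{\mathcal A}J_i\ge c$.

For $i\in\mathcal A$, let $P_i$ be the midpoint of the longer of $\g_i^\pm$. The discs of radius $\epsilon h/16$ about the $P_i$ are disjoint. By \eqref{geo}, they avoid $\G$, the chords and the other edges. On the longer part, $[\psi_h]$ is a polynomial $j_i$ of degree at most two, with maximum modulus $\|j_i\|\ge hJ_i$. Extend $j_i$ constantly in the direction $\nu_i$. Fix a smooth $b\ge0$, supported in $\{|x|<\epsilon/16\}$, with $b(0)=1$, and put
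\[
u=\sum_{i\in\mathcal A}h\,\big((x-P_i)\cdot\nu_i\big)\,b\Big(\frac{x-P_i}h\Big)\frac{j_i}{\|j_i\|}.
\]
Then $\|u\|_{W^{2,q}}\le Ch^{1/q}$ and $\|u\|_0\le Ch^{5/2}$. On each half disc, $\psi_h$ is harmonic and $u$ vanishes on the boundary. Hence $a_h(u,\psi_h)=0$, and equivalence of norms on quadratics gives
\[
-(\cL u,\psi_h)=R(u,\psi_h)\ge c\sum_{\mathcal A}h^2\|j_i\|\ge ch^2 .
\]
But $(\cL u,\psi_h)=a_h(u_h,\psi_h)=(\cL\psi,u_h)$. Thus $\|u_h\|_0\ge ch^2$, and the claim follows.
\end{proof}

\section{The Leading Term of the Error}
In this section we assume in addition:
\begin{description}
\item[(E)] For each $k\in\mathbb Z^2\setminus\{0\}$, the set $\{x\in\G:k\cdot\tau(x)=0\}$ has length zero.
\end{description}
This holds if $\G$ is strictly convex or analytic.

\begin{theorem}\label{th:limit}
There is a Borel function $\kappa$ on the unit circle, depending only on $\beta^\pm$, with the following properties. If $\G$ satisfies (E), then
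\begin{equation}\label{kappa}
c\,[\beta]^2\sin^24\varphi\le\kappa(\tau)\le C[\beta]^2\sin^22\varphi\qquad\text{a.e.\ on }\G .
\end{equation}
For every $u\in\Hb$, as $h\to0$,
\begin{equation}\label{limit}
\frac{\en{u-u_h}^2}h\to\int_\G\kappa(\tau)\,|\p_\tau u|^2,\qquad\frac{u_h-u}h\to w\ \text{ in }L^2(\O),
\end{equation}
where $w\in L^2(\O)$ is defined by
\begin{equation}\label{w}
(w,\cL\psi)=\int_\G\kappa(\tau)\,\p_\tau u\,\p_\tau\psi\qquad\forall\psi\in\Hb\cap H_0^1(\O).
\end{equation}
\end{theorem}
\begin{proof}
For $\zeta\in C(\G)$, put $F(v)=[\beta]\sum_i\zeta(X_i)\ell_i(v)$. Let $z\in\So$ satisfy $a_h(z,v)=F(v)$ on $\So$. By Lemma~\ref{lem:ell}(a) and \eqref{ti},
\begin{equation}\label{dens}
\limsup h^{-1}\en z^2\le C\|\zeta\|_{0,\G}^2,\qquad\limsup h^{-1}\en{z^u-z}^2\le C\|\p_\tau u-\zeta\|_{0,\G}^2 .
\end{equation}
We first find the limit of $h^{-1}\en z^2=h^{-1}F(z)$. In Steps 1--3, constants may depend on $\zeta$.

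\emph{Step 1: localization.} We add a mass term, a standard device in homogenization \cite{PV}. For an integer $K\ge1$, let $z_K\in\So$ solve
\begin{equation}\label{mass}
a_h(z_K,v)+(Kh)^{-2}(z_K,v)=F(v)\qquad\forall v\in\So .
\end{equation}
Since $|F(v)|\le Ch^{1/2}\|\nabla v\|_{0,\Sigma}$, we have $\en z+\en{z_K}+(Kh)^{-1}\|z_K\|_0\le Ch^{1/2}$. Let $Y\in H^1_0(\O)$ solve $\cL Y=(Kh)^{-2}z_K$. Its IFE solution is $Y_h=z-z_K$, and $\|Y\|_2\le CK^{-1}h^{-1/2}$ by \eqref{reg}. Put $B=h^{-1/2}\|\nabla Y\|_0$. By \eqref{strip}, $\|\nabla Y\|_{0,\Sigma}^2\le ChB/K$. By \eqref{close} and \eqref{Mcrude},
\[
\en{Y-Y_h}\le C\|\nabla Y\|_{0,\Sigma}+Ch\|Y\|_2\le Ch^{1/2}\big((B/K)^{1/2}+K^{-1}\big).
\]
Thus $B\le C+CB^{1/2}$, so $B\le C$. It follows that $\|\nabla Y_h\|_{0,\Sigma}\le C(h/K)^{1/2}$, and
\begin{equation}\label{loc}
h^{-1}|F(z)-F(z_K)|\le CK^{-1/2},
\end{equation}
with $C$ independent of $h$ and $K$.

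\emph{Step 2: a problem with a straight interface.} Fix $K$. The function $Z_h(x)=z_K(hx)/h$ solves \eqref{mass} on the unit mesh, with interface $\G/h$. Its edge means solve a linear system whose right-hand side is bounded in $\ell^\infty$. The matrix $\mathsf A$ of this system is symmetric and couples only edges of a common element. By Lemma~\ref{lem:uni} and the trace inequality, $c_K\le\mathsf A\le C_1$ on $\ell^2$. Consider, in the spirit of \cite{DMS}, the series
\[
\mathsf A^{-1}=C_1^{-1}\sum_{j\ge0}(\mathsf I-\mathsf A/C_1)^j .
\]
Its $j$-th term has at most $C(j+1)^2$ nonzero entries in each row, each of modulus at most $(1-c_K/C_1)^j$. So $\mathsf A$ is invertible on $\ell^\infty$, with a bound independent of $h$.

Let $\tau$ be a unit vector and $y$ an interior point of a unit square $T$. Call $(\tau,y)$ \emph{admissible} if the line $y+\mathbb R\tau$ avoids $\mathbb Z^2$. For each $\tau$, this holds for almost all $y$. Take this oriented line as the interface in the whole plane, with $\zeta=1$. By the same series, the corresponding infinite system has a unique bounded solution $Z$. Put
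\[
\Phi_K(\tau,y)=[\beta]\,\ell(Z)/L,\qquad\kappa_K(\tau)=\int_{(0,1)^2}\Phi_K(\tau,y)\,dy,
\]
where $\ell$ and $L$ are the functional and the chord length of $T$. The function $\Phi_K$ is $\mathbb Z^2$-periodic in $y$, and it is bounded by Lemma~\ref{lem:ell}(a).

Write $h^{-1}F(z_K)=\int_\G G_h$, where $G_h=[\beta]\zeta(X_i)\ell_i(z_K)/(h|\G_i|)$ on $\G_i$. By Lemma~\ref{lem:ell}(a), $|G_h|\le C_K$. Suppose that $x_h\in\G$, $x_h\to x$, $x_h/h\to y$ modulo $\mathbb Z^2$, and $(\tau(x),y)$ is admissible. We claim that
\begin{equation}\label{blow}
G_h(x_h)\to\zeta(x)^2\,\Phi_K(\tau(x),y).
\end{equation}
Indeed, after lattice translations, the curves $\G/h$ converge locally in $C^1$ to the line $y+\mathbb R\tau(x)$. This line avoids the vertices, so every entry of the matrix and of the right-hand side converges. Any entrywise limit point of the bounded solutions $Z_h$ is a bounded solution of the limit system, and hence equals $\zeta(x)Z$. This proves \eqref{blow}. The same argument shows that $\Phi_K$ is continuous on the admissible set, so $\kappa_K$ is well defined and Borel.

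\emph{Step 3: equidistribution.} For $a\in C(\G)$ and $k\in\mathbb Z^2\setminus\{0\}$, we have $\int_\G a(x)\exp(2\pi\mathrm i\,k\cdot x/h)\,ds\to0$. To see this, use $k\cdot x$ as a coordinate on compact arcs where $k\cdot\tau\ne0$, and apply the Riemann--Lebesgue lemma. By (E), finitely many such arcs cover $\G$ up to arbitrarily small length.

Hence the image of $ds$ under $x\mapsto(x,x/h)$ converges weakly to $ds\otimes dy$ on $\G\times\mathbb R^2/\mathbb Z^2$. By Skorokhod's theorem \cite[Theorem 6.7]{Bi}, these measures, once normalized, are the laws of almost surely convergent random points. So \eqref{blow} and bounded convergence give
\begin{equation}\label{limK}
h^{-1}F(z_K)\to\int_\G\kappa_K(\tau)\,\zeta^2 .
\end{equation}

\emph{Step 4: the energy limit.} We have $F(z_K)=\max_{v\in\So}\{2F(v)-\en v^2-(Kh)^{-2}\|v\|_0^2\}$. This is nonnegative, nondecreasing in $K$, and at most $F(z)$. Since $\zeta$ is arbitrary, \eqref{limK} and \eqref{dens} imply $0\le\kappa_K(\tau)\le\kappa_{K+1}(\tau)\le C$ a.e.\ on $\G$. Define $\kappa=\sup_K\kappa_K$ where this is finite, and $\kappa=0$ elsewhere. By \eqref{loc}, \eqref{limK} and monotone convergence, $h^{-1}\en z^2\to\int_\G\kappa\zeta^2$. Approximation by means of \eqref{dens}, followed by polarization, gives
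\begin{equation}\label{polar}
h^{-1}a_h(z^u,z^\psi)\to\int_\G\kappa\,\p_\tau u\,\p_\tau\psi\qquad(u,\psi\in\Hb).
\end{equation}
With \eqref{close}, this proves the first limit in \eqref{limit}.

By Theorem~\ref{th:energy}, the inequalities \eqref{kappa} now hold after integration against $|\p_\tau u|^2$. The functions $\p_\tau u$ are dense among the mean-zero functions in $L^2(\G)$. The indicator of any measurable subset of $\G$ is the square of a mean-zero function, so \eqref{kappa} follows.

\emph{Step 5: the $L^2$ limit.} By \eqref{reg}, equation \eqref{w} defines $w$. The functions $w_h=(u_h-u)/h$ are bounded in $L^2$ by \eqref{L2up}, and they converge weakly to $w$ by \eqref{dual} and \eqref{polar}. Let $\psi^h\in H_0^1(\O)$ solve $\cL\psi^h=w_h-w$. Then $\psi^h\to0$ weakly in $\Hb$, so $\p_\tau\psi^h\to0$ in $L^2(\G)$ by compactness of the trace. By \eqref{zu}, $\en{z^{\psi^h}}=o(h^{1/2})$, and \eqref{dual} gives $(w_h,w_h-w)\to0$. Hence $\|w_h-w\|_0\to0$.
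\end{proof}

\begin{remark}
If $[\beta]\ne0$ and $u$ is not constant on $\G$, then $w\ne0$, as one sees by taking $\psi=\chi_0u$ in \eqref{w}. The first-order error is therefore not confined to the elements near $\G$. Formally, \eqref{w} says that the method gives $\G$ a spurious surface conductivity $-h\kappa(\tau)$.
\end{remark}

\section{Penalty-Free Methods on Modified Spaces}
\subsection{Changing the Local Spaces Does Not Help}
Replace each $S_h(T_i)$ by an arbitrary finite-dimensional subspace of $H^1(T_i)$ that contains the constants. Keep $\Pi$ on the other elements, and form the space of all functions with single-valued edge means, as before. Let $\tilde u_h$ be the solution of \eqref{method} in this space.

\begin{theorem}\label{th:barrier}
Let $[\beta]\ne0$, and let $u\in\Hb$ be piecewise $W^{2,\infty}$. Suppose that $\p_\tau u\ne0$ at a point $x^0\in\G$ where the slope of $\G$ is irrational. Then there are $c,h_0>0$, depending on $u$ but not on the local spaces, such that $\en{u-\tilde u_h}\ge c\,h^{1/2}$ for $h<h_0$.
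\end{theorem}
\begin{proof}
Constants here may depend on $u$. We work on a small fixed arc about $x^0$, on which all indices are oblique and $|t|\ge c$. Put $\mu_i=(\tau(X_i)\cdot\nu_i)\,m_i(u)$. Since $m_i(u)=O(h^2)$,
\begin{equation}\label{tele}
\ell_i(u)=\mu_i-\mu_{i-1}+O(h^3).
\end{equation}
For a vertical edge $\g_i$, let $\alpha_i=|\g_i^+|/h$. Taylor expansion on $\g_i^\pm$ gives $\mu_i=h^2(P(\alpha_i)+o(1))$ as $h\to0$ and $X_i\to x^0$, where
\[
P(\alpha)=\tfrac12|\cos\varphi|\,\alpha(1-\alpha)\big(\alpha s^++(1-\alpha)s^-\big),\qquad s^\pm=t\,\tau\cdot\mathbf d+r\,n\cdot\mathbf d/\beta^\pm .
\]
All quantities are evaluated at $x^0$, and $\mathbf d$ is the vertical unit vector pointing into $\O^+$. Since $\beta^+\ne\beta^-$ and $t\,\tau\cdot\mathbf d\ne0$, the numbers $s^\pm$ are not both zero. So $P\not\equiv0$, while $P(0)=0$. Choose $c_0>0$ and open intervals $A_0,A_1\subset(0,1)$ with $|P|\le c_0$ on $A_0$ and $|P|\ge4c_0$ on $A_1$.

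From one vertical edge to the next, $\alpha_i$ changes modulo $1$ by nearly a fixed irrational number. Hence, if the arc is small enough, every run of some fixed number of consecutive vertical edges visits both $A_0$ and $A_1$. We can therefore find at least $c/h$ disjoint index ranges $[i,k]$, with $k-i\le C$, each containing an index $j$ such that:
\begin{itemize}
\item $\mu_j-\mu_i$ and $\mu_j-\mu_k$ have the same sign, and modulus at least $c_0h^2$;
\item $\av u{\g_j}-\av u{\g_i}$ and $\av u{\g_k}-\av u{\g_j}$ have the same sign, and modulus between $h$ and $Ch$.
\end{itemize}
For the first property, take vertical edges with $\alpha_i,\alpha_k\in A_0$ and $\alpha_j\in A_1$. For the second, take them a sufficiently large but bounded number of columns apart, and use $|t|\ge c$.

Put $E=u-\tilde u_h$, and suppose that $\en E\le\delta h^{1/2}$ with $\delta$ small. For at least one range, the union $B$ of $T_{i+1},\dots,T_k$ and their neighbors satisfies $\|\nabla E\|_{0,B}\le C\delta h$. Let $U_l=\av{\tilde u_h}{\g_l}$. For $i\le l\le k$, the differences of the $U_l$ equal those of the $\av u{\g_l}$ up to $O(\delta h)$. Define
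\[
v=\frac{\tilde u_h-U_i}{U_j-U_i}\ \text{ on }T_{i+1},\dots,T_j,\qquad v=\frac{U_k-\tilde u_h}{U_k-U_j}\ \text{ on }T_{j+1},\dots,T_k .
\]
The means of $v$ on $\g_i,\g_j,\g_k$ are $0,1,0$. By Lemma~\ref{lem:geo}(a), $v$ extends to a test function that vanishes on the other interface elements and has zero means on all remaining edges. It is supported in $B$, and $\en v\le C$. By \eqref{Mcrude}, $\ell_l(E)=O(\delta h^2)$ for $i<l\le k$. So \eqref{tele} gives
\[
M(u,v)=[\beta]\,t_j\Big(\frac{\mu_j-\mu_i}{U_j-U_i}+\frac{\mu_j-\mu_k}{U_k-U_j}\Big)+O(\delta h+h^2).
\]
The two fractions have the same sign and modulus at least $ch$. On the other hand, $|R(u,v)|=|a_h(E,v)|\le C\delta h$, and the first bound in \eqref{cons} gives $|R(u,v)-M(u,v)|\le Ch^{3/2}$. For small $\delta$ and $h$ this is a contradiction.
\end{proof}

\subsection{A Corrected Space with Optimal Errors}
By Lemma~\ref{lem:cons}, the consistency error is $O(h)$ once the jumps have zero mean on each of $\g_i^\pm$. Elements on a locally fitted mesh achieve this with additional unknowns \cite{GWZ}. We keep the unknowns and enlarge some supports instead. For nodal elements, that idea goes back to the conforming IFE space of Li, Lin and Wu \cite{LLW}.

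Consider the right isosceles triangle in $T_i$ with hypotenuse $\g_i^\pm$. Let $\lambda_1,\lambda_2$ be its barycentric coordinates for the two ends of the hypotenuse. Put $B_i^\pm=6\lambda_1\lambda_2$ on this triangle and $B_i^\pm=0$ elsewhere. This bubble lies in $H^1(T_i)$, has mean $1$ on $\g_i^\pm$, and vanishes on the rest of $\p T_i$. By scale invariance, $\|\nabla B_i^\pm\|_0$ is an absolute constant, however short $\g_i^\pm$ is. Define
\[
\mathcal Cv=v-\sum_i\Big(\av{[v]}{\g_i^+}B_i^++\av{[v]}{\g_i^-}B_i^-\Big),\qquad S_h^*=\mathcal CS_h .
\]
Since $\int_{\g_i}[v]=0$, the operator $\mathcal C$ preserves every edge mean. So the edge means are degrees of freedom for $S_h^*$, and only the basis functions whose support contains an interface element are changed. Let $u_h^*\in S_h^*$ have the same means as $g$ on the boundary edges and satisfy
\[
a_h(u_h^*,v)=(f,v)\qquad\forall v\in\mathcal C\So .
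\]
This system is symmetric positive definite and contains no parameter.

\begin{theorem}\label{th:repair}
For every $u\in\Hb$,
\[
\|u-u_h^*\|_0+h\,\en{u-u_h^*}\le Ch^2\|u\|_2 .
\]
\end{theorem}
\begin{proof}
Let $W_h^*=\{v\in W_h:\int_{\g_i^+}[v]=0\text{ for all }i\}$. It contains $H_0^1(\O)$, $\mathcal C\So$ and $E=u-u_h^*$. Since $M'(u,\cdot)$ vanishes on $W_h^*$, Lemma~\ref{lem:cons} gives
\begin{equation}\label{Rstar}
|R(u,v)|\le Ch\|u\|_2\en v\qquad\forall v\in W_h^* .
\end{equation}
By \eqref{intloc},
\[
\en{\cI u-\mathcal C\cI u}^2\le C\sum_i\|[\cI u-u]\|_{L^\infty(\g_i)}^2\le Ch^2\|u\|_2^2 .
\]
Hence $\en{u-\mathcal C\cI u}\le Ch\|u\|_2$. The test function $v=\mathcal C\cI u-u_h^*$ satisfies $\en v^2=a_h(\mathcal C\cI u-u,v)+R(u,v)$, so \eqref{Rstar} gives the energy estimate. For $\psi\in\Hb\cap H^1_0(\O)$ we have, as in \eqref{AN},
\[
(E,\cL\psi)=a_h(E,\psi-\mathcal C\cI\psi)+R(u,\mathcal C\cI\psi-\psi)-R(\psi,E).
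\]
By the bounds just proved, each term is at most $Ch^2\|u\|_2\|\psi\|_2$. Now apply \eqref{reg}.
\end{proof}

\section{Examples}
These examples are applications of the theorems; no computations are reported. In the first two, $\O=(-1,1)^2$ is divided into $N\times N$ squares and $\G$ is the circle $|x|=r_0=\pi/6.28$, as in \cite{LSZ}. Condition (E) holds. So does (H) for all large even $N$, because $r_0^2$ is irrational and the circle is a monotone arc in each quadrant.

\emph{A radial solution.} The test solution of \cite{LSZ} equals $|x|^5/\beta^\pm$ plus a constant in $\O^\pm$. It is piecewise $W^{2,\infty}$ and constant on $\G$. Corollary~\ref{cor}(i) gives the errors $O(h)$ and $O(h^2)$, in agreement with the tables of \cite{LSZ}.

\emph{An inclusion in a uniform field.} Let $\beta^+\ne\beta^-$, $f=0$, and
\[
u=\frac{2\beta^+}{\beta^++\beta^-}\,x_1\ \text{ in }\O^-,\qquad u=x_1+\frac{\beta^+-\beta^-}{\beta^++\beta^-}\,\frac{r_0^2\,x_1}{|x|^2}\ \text{ in }\O^+ .
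\]
By Theorem~\ref{th:limit}, both $h^{-1/2}\en{u-u_h}$ and $h^{-1}\|u-u_h\|_0$ have positive limits. Thus both error estimates of \cite{LSZ} fail for this piecewise analytic solution. The step that fails there is the bound for the distance in $L^2(\g_i)$ between the flux and its mean. For smooth data that bound is $O(h^{3/2}|\log h|^{1/2})$. However, the flux jumps by $[\beta]\,\p_\tau u\;\tau\cdot\nu_i$ at $X_i$, so the distance is in general of order $h^{1/2}$. The corrected method has errors $O(h)$ and $O(h^2)$ for this solution.

\emph{Flat pieces.} On a segment of $\G$ parallel to an axis, $\omega_i=0$, so a tangential derivative there causes no loss. On a diagonal segment that divides the edges in the ratio $\alpha:(1-\alpha)$, we have $L_i\omega_i=\sqrt2\,\alpha(1-\alpha)h$. Its contribution to $\eta_h(u)$ thus depends on its offset from the mesh vertices. This explains the gap between the two lines of \eqref{etasin}, and why the equivalence \eqref{energy} uses mesh-dependent weights.

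\section{Conclusions}
The energy error of the penalty-free rotated-$Q_1$ IFE method is equivalent to $\eta_h(u)$ up to $O(h)$. On strictly convex or analytic interfaces, the method has the exact orders $1/2$ and $1$ unless $[\beta]\p_\tau u=0$. In that case the optimal orders hold for piecewise smooth solutions, without logarithms. The loss comes from joining independent local spaces by their edge means. It can be removed without penalty terms or new unknowns, by coupling neighboring interface elements. Our results concern square meshes in the plane, and the constants depend on $\beta^\pm$; we make no claim of uniformity in the contrast.

\end{document}
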